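\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\SR}{\mathcal{S}^{\{M_p\}}_{\{N_p\}}}
\newcommand{\SB}{\mathcal{S}^{(M_p)}_{(N_p)}}

\begin{document}

\title[Gelfand-Shilov spaces beyond the harmonic oscillator]
{Gelfand-Shilov spaces\\ Structural and kernel theorems beyond the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Gelfand-Shilov spaces, defined by two sequences of moderate growth, are described by the iterates of a self-adjoint differential operator. For all of these spaces we prove a structural theorem and a kernel theorem in terms of that operator. The classical space $\SSS^\mu_\nu$ has such a description if and only if $\mu\ge1$ or $\mu/\nu$ is rational.
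\end{abstract}

\maketitle

\section{Introduction}

Two sequences $\{M_p\}$ and $\{N_p\}$ of positive numbers, the first controlling smoothness and the second decay, determine the Gelfand-Shilov spaces $\SR$ of Roumieu type and $\SB$ of Beurling type. These are the inductive limit as $h\to\infty$, and the projective limit as $h\to0$, of the Banach spaces of smooth functions on $\R^d$ with the norms
\begin{equation}\label{norm}
\|\varphi\|_h=\sup_{\alpha,\beta\in\mathbb N_0^d}
\frac{\|x^\beta\partial^\alpha\varphi\|_{L^2}}{h^{|\alpha|+|\beta|}M_{|\alpha|}N_{|\beta|}} .
\end{equation}
For $M_p=p!^\mu$ and $N_p=p!^\nu$ one gets the spaces $\SSS^\mu_\nu$, $\mu+\nu\ge1$ (\cite{GS}), and $\Sigma^\mu_\nu$, $\mu+\nu>1$.

For $M_p=N_p$ and $d=1$, Lozanov-Crvenkovi\'c, Peri\v si\'c and Taskovi\'c \cite{LPT} showed that each element of the dual space is a power series in the harmonic oscillator, applied to a bounded continuous function. They also proved a kernel theorem. Their method is that of Simon \cite{Simon}, and it rests on Langenbruch's description of the space by Hermite coefficients \cite{L}.

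That description was later extended in the spirit of the theorems of Kotake--Narasimhan \cite{KN} and Seeley \cite{See}. For $M_p=N_p$ the oscillator can be replaced by any normal globally elliptic Shubin operator (\cite{GPR}, \cite{VV}). Cappiello, Gramchev, Pilipovi\'c and Rodino \cite{CGPR} treated $\SSS^\mu_\nu$ and $\Sigma^\mu_\nu$ for rational $\mu/\nu$, using operators modelled on $(-\Delta)^a+|x|^{2b}$. They posed the case of irrational $\mu/\nu$ as a problem, with $(-\Delta)^a+(1+|x|^2)^{k/2}$ as the natural candidate. Sequence space representations for $\mu,\nu\ge1/2$ have since been obtained by Debrouwere and Neyt \cite{DN}, by time-frequency methods which involve no differential operator. The existence of kernels is known in great generality from the work of Debrouwere, Neyt and Vindas \cite{DNV}.

Our aim is to find all pairs of sequences for which some differential operator can take the place of the oscillator. We put no restriction on its order or on its coefficients. The answer depends on a threshold which lies below the analytic class, at
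$$
M_p=(p/\log p)^p .
$$
Above the threshold a Schr\"odinger operator $-\Delta+V$ works, under a comparability condition on the two sequences which is also necessary. Below it the coefficients are forced to be polynomials, and an operator exists exactly when $M_p^a$ and $N_p^b$ are equivalent for some positive integers $a,b$. This settles the problem of \cite{CGPR} for differential operators. For irrational $\mu/\nu$ the proposed candidate describes $\SSS^\mu_\nu$ when $\mu\ge1$, and no self-adjoint differential operator describes it when $\mu<1$.

In Section \ref{main} we prove this characterization. We then show that, for every space which has such an operator, each element of the dual is of the form
$$
T=\sum_{k=0}^\infty\frac{\omega^{2ak}}{M_{2ak}}\big((-\Delta)^a+V\big)^kf,
\qquad f\in\SR,
$$
and that kernels of continuous linear maps have an analogous form. In Section \ref{remarks} we give examples and comment on the hypotheses.

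\subsection{Notations and basic notions}

The letters $C,c$ stand for positive constants which may change from line to line, and $u\asymp w$ means $cw\le u\le Cw$. We write $\|\cdot\|$ for the $L^2$ norm, $\langle\cdot,\cdot\rangle$ for the bilinear pairing, and $|z|_\infty=\max|z_i|$. The symbol $\SSS^*$ denotes either of the two spaces and ${\SSS^*}'$ its strong dual. Words in parentheses after ``resp.'' refer to the Beurling case.

A \emph{weight sequence} is a positive sequence with $M_0=1$, $M_p^{1/p}\to\infty$ and
\begin{itemize}
\item[(M.1)] $M_p^2\le M_{p-1}M_{p+1}$, $p\ge1$.
\end{itemize}
Throughout, $\{M_p\}$ and $\{N_p\}$ are weight sequences, and
$$
m_p=M_p^{1/p},\qquad n_p=N_p^{1/p}.
$$
These roots are nondecreasing. Multiplying the sequences by $C^p$, we may suppose $m_1,n_1\ge1$. We always assume:
\begin{itemize}
\item[(M.2)] there are $A,H\ge1$ with $M_{p+q}\le AH^{p+q}M_pM_q$ and $N_{p+q}\le AH^{p+q}N_pN_q$;
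\item[(M.3)$''$] $\liminf m_pn_p/p>0$ (resp.\ $\lim m_pn_p/p=\infty$).
\end{itemize}
For $M_p=N_p$ these are the hypotheses of \cite{LPT}.

The associated function is $M(\rho)=\sup_p\log(\rho^p/M_p)$, and $N(\rho)$ is defined in the same way. Condition (M.1) gives $M_pM_q\le M_{p+q}$ and $M_p=\sup_\rho\rho^pe^{-M(\rho)}$ (see \cite{K}). From (M.1) and (M.2) one gets at once
\begin{gather}
M_j\le m_p^j\quad(j\le p),\qquad m_p^j\le AH^pM_j\quad(j\ge0),\label{f1}\\
m_{2p}\le Cm_p,\qquad m_p\le Cp^\tau\ \text{ for some }\tau>0,\label{f2}\\
2M(\rho)\le M(H\rho)+\log A.\label{f3}
\end{gather}
The same holds for $\{N_p\}$, and we use a common $\tau$. Sobolev's inequality and (M.2) give
\begin{equation}\label{sup}
\|x^\beta\partial^\alpha\varphi\|_{L^\infty}\le
C_h(2Hh)^{|\alpha|+|\beta|}M_{|\alpha|}N_{|\beta|}\|\varphi\|_h ,
\end{equation}
and the use of $L^\infty$ in \eqref{norm} leads to the same spaces.

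Let $P$ be a self-adjoint operator in $L^2(\R^d)$, and let $\{K_k\}$ be a weight sequence, not assumed to satisfy (M.2). For $f$ in the domain of all powers of $P$ put
$$
\|f\|_{P,h}=\sup_{k\ge0}\frac{\|P^kf\|}{h^kK_k}.
$$
We say that $P$ \emph{generates} $\SSS^*$ if, for some such $\{K_k\}$,
$$
\SSS^*=\{f:\ \|f\|_{P,h}<\infty\ \text{ for some (resp.\ every) }h>0\}.
$$
By the spectral theorem the condition on the right is equivalent to $e^{K(\theta|P|)}f\in L^2$ for some (resp.\ every) $\theta>0$. For discrete spectrum it is thus a description by the decay of the coefficients in the eigenfunction expansion, as in \cite{L,GPR,VV,CGPR}. We call $P$ a \emph{differential operator} if it acts on $\SSS^*$ as a finite sum $\sum c_\alpha(x)\partial^\alpha$ with measurable coefficients.

Our results involve three further conditions.
\begin{itemize}
\item[(C)] There are $C,s\ge1$ such that
$$C^{-1}(n_p/n_q)^{1/s}\le m_p/m_q\le C(n_p/n_q)^s,\qquad p\ge q\ge1.$$
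\item[(L)] $\displaystyle\liminf_{p\to\infty}\frac{m_p\log p}{p}>0$ \ (resp.\ $\displaystyle\lim_{p\to\infty}\frac{m_p\log p}{p}=\infty$).
\item[(R)] $m_p^a\asymp n_p^b$ for some positive integers $a,b$.
\end{itemize}
Note that (R) implies (C).

\section{Main results}\label{main}

\subsection{Characterization theorem}

\begin{theorem}\label{char}
The space $\SSS^*$ is generated by a self-adjoint differential operator if and only if {\rm(C)} holds together with at least one of {\rm(L)} and {\rm(R)}. Moreover:
\begin{itemize}
\item[(i)] under {\rm(C)} and {\rm(L)} it is generated by $-\Delta+V$, where $V$ is an entire function of exponential type with $V\ge1$ on $\R^d$;
\item[(ii)] under {\rm(R)} it is generated by $(-\Delta)^a+|x|^{2b}+1$;
\item[(iii)] if {\rm(L)} fails, every differential operator which generates $\SSS^*$ has polynomial coefficients.
\end{itemize}
\end{theorem}

Parts (i) and (ii) are proved in Subsection \ref{suff}. The necessity and (iii) are proved in Subsection \ref{nec}.

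\subsection{Eigenfunction expansions}\label{suff}

In this subsection we assume (C). For $t\ge1$ let $p(t)$ be the least $p$ with $n_p\ge t$. Then $n_{p(t)}\asymp t$ by \eqref{f2}. It follows from (C) that
$$
v(t)=1+\int_1^t m_{p(u)}\frac{du}{u}\asymp m_{p(t)} .
$$
So $v$ is an increasing homeomorphism of $[1,\infty)$. Denote its inverse by $X(R)$. Then $v(n_p)\asymp m_p$, $X(m_p)\asymp n_p$, and for $t,L\ge1$
\begin{equation}\label{vpow}
cL^{1/s}\le\frac{v(Lt)}{v(t)}\le CL^s,\qquad
cL^{1/s}\le\frac{X(Lt)}{X(t)}\le CL^s .
\end{equation}

Fix integers $a\ge1$ and $l\ge2as$. We call $V:\R^d\to[1,\infty)$ an \emph{adapted potential} if $V(x)\asymp v(1+|x|)^{2a}$ and there is a nondecreasing function $Y(R)$, defined for large $R$, with $0<Y(R)\le X(R)$ and the following two properties.
\begin{itemize}
\item[(V.1)] $V$ extends holomorphically to the tube $|\operatorname{Im}z|_\infty<Y(R)$, and
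$$|V(x+z)-V(x)|\le\tfrac12V(x)+C_0R^{2a},\qquad x\in\R^d,\ |z|_\infty<Y(R),$$
where $C_0$ does not depend on $R$.
\item[(V.2)] For every sufficiently large $h$ (resp.\ every $h>0$) we have $4p\le hm_pY(hm_p)$ for all large $p$.
\end{itemize}

\begin{lemma}\label{pot}
Under {\rm(R)} the potential $1+|x|^{2b}$ is adapted. Under {\rm(C)} and {\rm(L)} there is, for every $a$, an adapted potential which is entire of exponential type.
\end{lemma}

\begin{proof}
Under (R) we have $v(t)\asymp t^{b/a}$. Take $Y=X$. The inequality
$$|V(x+z)-V(x)|\le\tfrac12|x|^{2b}+C|z|^{2b}$$
gives (V.1). Since $hm_pX(hm_p)\asymp h^{1+a/b}m_pn_p$ for large $p$, (V.2) follows from (M.3)$''$.

Now assume (C) and (L). Gluing the constants $v(2^i)^{2a}$ by a dyadic partition of unity, we get a smooth $V_0\ge1$ with
$$
V_0\asymp v(1+|x|)^{2a},\qquad |\partial^\gamma V_0|\le C_\gamma V_0\,(1+|x|)^{-|\gamma|}.
$$
Let $V$ be the convolution of $V_0$ with a nonnegative Schwartz function of integral $1$ whose Fourier transform is supported in $[-1,1]^d$. By \eqref{vpow}, $V$ satisfies the same estimates. In particular its derivatives of order $l$ are bounded. By Bernstein's inequality, $|\partial^\gamma V|\le C$ for all $|\gamma|\ge l$, with one constant $C$. Hence $V$ is entire and
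$$
|V(x+z)-V(x)|\le CV(x)\sum_{0<i<l}\Big(\frac{|z|}{1+|x|}\Big)^i+Ce^{d|z|_\infty}.
$$
If $|z|\le c(1+|x|)$ with $c$ small, the first term on the right is at most $V(x)/2$. Otherwise it is at most $C|z|^{2l}$. So $V$ is of exponential type, and (V.1) holds with $Y(R)=d^{-1}\log R$. For this $Y$, condition (V.2) follows from (L).
\end{proof}

Let $V$ be adapted. Let $P=(-\Delta)^a+V\ge1$ be the self-adjoint operator of the closed form
$$
\mathfrak q(f)=\||D|^af\|^2+\int V|f|^2,\qquad D=-i\partial .
$$
By (V.1) and Cauchy's estimates, $P$ acts continuously on the Schwartz space. We call a pair $(p,R)$ \emph{admissible} if $R$ exceeds a fixed large constant and $4p\le RY(R)$. Given $R$, we write $X=X(R)$ and
$$
Q_q(\varphi)=\max_{|\alpha|+|\beta|\le q}R^{-|\alpha|}X^{-|\beta|}\|x^\beta\partial^\alpha\varphi\| .
$$
From \eqref{vpow} we have
\begin{equation}\label{Vsize}
\begin{aligned}
V(x)&\le CR^{2a}(1+|x|/X)^l,&& x\in\R^d,\\
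V(x)&\ge cR^{2a}(|x|/X)^{2a/s},&&|x|\ge X .
\end{aligned}
\end{equation}

Part (c) of the next lemma uses the analytic continuation argument of Combes and Thomas \cite{CT}, both in position and in frequency. Its last step is the integration by parts used in \cite{CCK}.

\begin{lemma}\label{est}
There is a constant $C$ such that for all admissible $(p,R)$:
\begin{itemize}
\item[(a)] the spectral subspace of $P$ for $[0,R^{2a}]$ has dimension at most $C(RX)^d$;
\item[(b)] $Q_q(P\varphi)\le CR^{2a}Q_{q+l}(\varphi)$ for $q\le p$ and every Schwartz function $\varphi$;
\item[(c)] if $P\psi=\lambda\psi$, $\|\psi\|=1$ and $\lambda\le R^{2a}$, then $\psi$ is a Schwartz function and $Q_p(\psi)\le C^p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On this subspace $\mathfrak q(f)\le R^{2a}\|f\|^2$. Let $\chi_1$ be the projection onto the frequencies $|\xi|\le4R$. Let $\chi_2$ be multiplication by the indicator of a ball $|x|\le CX$ outside which $V\ge16R^{2a}$. Then $\|f-\chi_if\|\le\|f\|/4$ for $i=1,2$, so $\|\chi_2\chi_1f\|\ge\|f\|/2$. The dimension is therefore at most four times the squared Hilbert--Schmidt norm of $\chi_2\chi_1$, which is at most $C(RX)^d$.

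(b) The term $(-\Delta)^a\varphi$ obviously satisfies the estimate. Cauchy's estimates on polydiscs of radius $2p/R$, together with (V.1) and \eqref{Vsize}, give
$$
|\partial^\gamma V(x)|\le C\gamma!\,(R/2p)^{|\gamma|}R^{2a}(1+|x|/X)^l .
$$
For $|\alpha|\le p$ we have $\binom\alpha\gamma\gamma!\le p^{|\gamma|}$. So Leibniz's rule yields
$$Q_q(V\varphi)\le CR^{2a}\sum_\gamma2^{-|\gamma|}\,Q_{q+l}(\varphi).$$

(c) Fix a coordinate vector $e_i$. For complex $t$ with $|t|<Y(R)$ consider, on the domain of $\mathfrak q$, the form of
$$
B(t)=(-\Delta)^a+V(x+te_i)-\lambda+C_1R^{2a}\chi .
$$
Here $C_1=C_0+2$, and $\chi$ is the projection onto the frequencies $|\xi|\le C_2R$, where $C_2^{2a}=2C_1$. By (V.1) this form is bounded, depends holomorphically on $t$, and has real part at least $\frac12\mathfrak q(f)+R^{2a}\|f\|^2$. By the Lax--Milgram lemma $B(t)^{-1}$ exists, is holomorphic in $t$, and has norm at most $R^{-2a}$ on $L^2$. The function $t\mapsto\chi e^{itD_i}\psi$ is entire, with norm at most $e^{C_2R|t|}$. Hence
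$$
u(t)=C_1R^{2a}B(t)^{-1}\chi e^{itD_i}\psi
$$
is holomorphic and $\|u(t)\|\le C_1e^{C_2R|t|}$. For real $t$, translating the equation $P\psi=\lambda\psi$ shows that $u(t)=\psi(\cdot+te_i)$. Cauchy's estimate on the circle $|t|=2p/R$ now gives
$$
\|\partial_i^{2p}\psi\|\le(CR)^{2p}.
$$

Next take, for $|t|<R$,
$$
B(t)=\big((D-te_i)\cdot(D-te_i)\big)^a+V-\lambda+C_1R^{2a}\chi ,
$$
where $\chi$ is now the indicator of $|x|\le C_2X$. The symbol of the first term differs from $|\xi|^{2a}$ by at most $\frac12|\xi|^{2a}+CR^{2a}$. By \eqref{Vsize} we can choose first $C_1$ and then $C_2$ so that the same lower bound for the real part holds. As before, $e^{itx_i}\psi$ extends holomorphically to $|t|<R$, with norm at most $C_1e^{C_2X|t|}$. Since $4p\le RX$, we may use the circle $|t|=2p/X$, and we get
$$
\|x_i^{2p}\psi\|\le(CX)^{2p}.
$$

Every $p$ is admissible with a large enough $R$. So $\psi$ and its Fourier transform have finite moments of all orders, and $\psi$ is a Schwartz function. By H\"older's inequality, $\|x^\beta\psi\|\le(CX)^{|\beta|}$ and $\|\partial^\alpha\psi\|\le(CR)^{|\alpha|}$ for $|\alpha|,|\beta|\le2p$. For $|\alpha|+|\beta|\le p$, integration by parts and $2p\le RX$ give
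\begin{align*}
\|x^\beta\partial^\alpha\psi\|^2
&\le\sum_{\gamma\le\alpha,\ \gamma\le2\beta}\binom\alpha\gamma(2p)^{|\gamma|}
\|\partial^{2\alpha-\gamma}\psi\|\,\|x^{2\beta-\gamma}\psi\|\\
&\le C^pR^{2|\alpha|}X^{2|\beta|}.\qedhere
\end{align*}
\end{proof}

By (a), $P$ has an orthonormal basis of real eigenfunctions $\psi_j$. We write the eigenvalues as $r_j^{2a}$. Their counting function grows at most polynomially, so
\begin{equation}\label{sum}
\sum_je^{-M(\theta r_j)}<\infty\qquad\text{for every }\theta>0 .
\end{equation}

\begin{theorem}\label{exp}
If $V$ is adapted, then $P$ generates $\SSS^*$, with $K_k=M_k^{2a}$. The map $\varphi\mapsto\{\langle\varphi,\psi_j\rangle\}$ is an isomorphism of $\SSS^*$ onto the space of sequences $\{t_j\}$ such that
\begin{equation}\label{seq}
\sup_j|t_j|e^{M(\theta r_j)}<\infty\quad\text{for some (resp.\ every) }\theta>0,
\end{equation}
with its natural topology. The series $\sum\langle\varphi,\psi_j\rangle\psi_j$ converges absolutely in $\SSS^*$. The dual ${\SSS^*}'$ corresponds to the sequences which are $O(e^{M(\theta r_j)})$ for every (resp.\ some) $\theta>0$.
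\end{theorem}

\begin{proof}
Let $h$ be as in (V.2). Let $h_-$ be the smaller and $h_+$ the larger of $h^s$ and $h^{1/s}$. In this proof $C$ and $c$ do not depend on $h$. For $p\ge p_0(h)$, all pairs $(p,R)$ with $R\ge hm_p$ are admissible, and
$$ch_-n_p\le X(hm_p)\le Ch_+n_p.$$

Take $p=lk\ge p_0$ and $R=hm_p\le Chm_k$. Then $Q_p(\varphi)\le\|\varphi\|_{ch_-}$ by \eqref{f1}. Applying Lemma \ref{est}(b) $k$ times, we obtain
\begin{equation}\label{A}
\|P^k\varphi\|\le C_h(Ch^{2a})^kM_k^{2a}\|\varphi\|_{ch_-}.
\end{equation}
The constant $C_h$ takes care of the finitely many remaining $k$.

Next let $p=|\alpha|+|\beta|\ge p_0$, and write $R=\max(r_j,hm_p)=Lhm_p$. Then $L^p\le e^{M(r_j/h)}$ and $X\le CL^sh_+n_p$. Lemma \ref{est}(c) and \eqref{f1} give
$$
\|x^\beta\partial^\alpha\psi_j\|\le(Ch_+)^pL^{sp}m_p^{|\alpha|}n_p^{|\beta|}
\le(Ch_+)^pe^{sM(r_j/h)}M_{|\alpha|}N_{|\beta|}.
$$
For $|\alpha|+|\beta|<p_0$ the same lemma, with $p=p_0$, bounds the left side by a polynomial in $r_j$. Therefore
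\begin{equation}\label{B}
\|\psi_j\|_{Ch_+}\le C_he^{sM(r_j/h)} .
\end{equation}

Both $h_\pm$ tend to $\infty$, and to $0$, together with $h$. So by \eqref{A} the space $\SSS^*$ embeds continuously in the space defined by the norms $\|\cdot\|_{P,h}$. For an element $f$ of the latter,
$$
|\langle f,\psi_j\rangle|\le\|f\|_{P,h^{2a}}\inf_k\big(h^kM_k/r_j^k\big)^{2a}
\le\|f\|_{P,h^{2a}}\,e^{-M(r_j/h)},
$$
which gives \eqref{seq}. Finally, \eqref{f3} provides $H_1$ such that $(s+1)M(\rho)\le M(H_1\rho)+C$. With $\theta=H_1/h$, the estimates \eqref{B} and \eqref{sum} show that
$$
\sum_j|t_j|\,\|\psi_j\|_{Ch_+}\le C_h\sup_j|t_j|e^{M(\theta r_j)} .
$$
This proves all the assertions about $\SSS^*$. The description of the dual follows from them by \eqref{f3} and \eqref{sum}.
\end{proof}

Lemma \ref{pot} and Theorem \ref{exp} prove parts (i) and (ii) of Theorem \ref{char}.

\subsection{Necessity of the conditions}\label{nec}

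Now let $P=\sum_{|\alpha|\le l}c_\alpha\partial^\alpha$ be any self-adjoint differential operator which generates $\SSS^*$, with a sequence $\{K_k\}$. The letters $a$, $l$ and $s$ are used afresh.

To treat both cases together, we say that a statement holds \emph{for matched pairs} $(h,h')$ if
\begin{itemize}
\item in the Roumieu case, for every $h>0$ it holds with some $h'>0$;
\item in the Beurling case, for every $h'>0$ it holds with some $h>0$.
\end{itemize}
Constants, and the meaning of ``large $p$'', may depend on the pair. All the Banach spaces involved embed continuously in $L^2$. So Grothendieck's factorization theorem (resp.\ the closed graph theorem), see \cite{MV}, gives for matched pairs
\begin{equation}\label{match}
\|\varphi\|_{P,h'}\le C\|\varphi\|_h,\qquad\|\varphi\|_{h'}\le C\|\varphi\|_{P,h},\qquad\varphi\in\SSS^* .
\end{equation}

The space $\SSS^*$ contains the spectral subspaces of $P$ for all bounded intervals, so it is not trivial. Fix $g\in\SSS^*$ with $\|g\|=1$, and put
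$$
g_{y,\xi}(x)=e^{i\xi\cdot x}g(x-y),\qquad F(y,\xi)=\|Pg_{y,\xi}\| .
$$
The binomial formula and (M.1) give
\begin{equation}\label{shift}
\|g_{y,\xi}\|_{2h}\le e^{N(|y|/h)+M(|\xi|/h)}\|g\|_h .
\end{equation}
Let $c_0=1+2\log H$ and $\kappa_p=\inf_{k\ge1}(e^{c_0p}K_k)^{1/k}$. Then $K(\lambda)\le c_0p$ if and only if $\lambda\le\kappa_p$.

\begin{lemma}\label{test}
For matched pairs $(L,L')$ and large $p$,
\begin{gather}
|y|\le Ln_p,\ |\xi|\le Lm_p\quad\Longrightarrow\quad F(y,\xi)\le L'\kappa_p,\label{U}\\
F(y,\xi)\le L\kappa_p\quad\Longrightarrow\quad|y|\le L'n_p,\ |\xi|\le L'm_p.\label{Lo}
\end{gather}
Consequently {\rm(C)} holds, and there is an integer $a\ge1$ such that $\kappa_p\asymp m_p^a\asymp K_p^{1/p}$.
\end{lemma}

\begin{proof}
In the Roumieu case it is enough to prove \eqref{U} for large $L$, so we may suppose $\|g\|_L<\infty$. Under the hypothesis of \eqref{U}, the estimates \eqref{shift}, \eqref{f1} and \eqref{match} give
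$$\|g_{y,\xi}\|_{P,L'}\le CH^{2p}\le e^{c_0p}.$$
For a unit vector $\varphi$ the spectral theorem and Jensen's inequality give $\|P\varphi\|^k\le\|P^k\varphi\|$. Taking the infimum over $k$, we get \eqref{U}.

Suppose that $F(y,\xi)\le L\kappa_p$. Let $f$ be the spectral projection of $g_{y,\xi}$ for the interval $|\lambda|\le4L\kappa_p$. Then $\|f-g_{y,\xi}\|\le1/4$ and $\|f\|_{P,4L}\le e^{c_0p}$. By \eqref{match}, $\|f\|_h\le Ce^{c_0p}$ for matched pairs $(L,h)$. Hence
$$\big\||x|^pf\big\|\le C\big(\sqrt d\,e^{c_0}hn_p\big)^p.$$
So, for large $p$, the norm of $f$ outside the ball of radius $\rho=2\sqrt d\,e^{c_0}hn_p$ is at most $1/4$, and that of $g_{y,\xi}$ is at most $1/2$. But $g$ has norm greater than $1/2$ on some fixed ball. This forces $|y|\le2\rho$. The same argument for the Fourier transforms bounds $|\xi|$, and \eqref{Lo} follows.

The function $\xi\mapsto e^{-i\xi\cdot x}Pg_{0,\xi}$ is a polynomial with values in $L^2$, and its norm is $F(0,\xi)$. Let $a$ be its degree. By \eqref{Lo} it is unbounded, so $a\ge1$. We have $F(0,\xi)\le C(1+|\xi|)^a$, and $F(0,t\eta)\ge ct^a$ for a suitable unit vector $\eta$ and large $t$. Fix one pair $(L_0,L_0')$ for which \eqref{U} and \eqref{Lo} hold. Using \eqref{U} with $\xi=L_0m_p\eta$ and \eqref{Lo} with $|\xi|=2L_0'm_p$, we obtain $\kappa_p\asymp m_p^a$.

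It follows that $K_k\ge e^{-c_0k}\kappa_k^k\ge c^kM_k^a$. Conversely, given $\lambda>0$, let $p\ge1$ be least with $\lambda\le\kappa_p$. Then $K(\lambda)\ge c_0(p-1)$, so by \eqref{f1} and (M.2)
$$
\lambda^ke^{-K(\lambda)}\le C^km_p^{ak}e^{-c_0(p-1)}\le C^{k+1}M_{ak}\le C^{k+1}M_k^a .
$$
The supremum of the left side over $\lambda$ is $K_k$. Thus $K_k^{1/k}\asymp m_k^a$.

It remains to prove (C). For large $q$ we have $F(y,0)>L_0\kappa_q$ when $|y|=2L_0'n_q$, and $F(y,0)\le L_0'\kappa_q$ when $|y|=L_0n_q$. Apply \eqref{U} and \eqref{Lo}, with index $p$, to these points. For matched pairs $(L,L')$ and large $p,q$ we get
\begin{gather*}
2L_0'n_q\le Ln_p\ \Longrightarrow\ L_0\kappa_q\le L'\kappa_p,\\
L_0'\kappa_q\le L\kappa_p\ \Longrightarrow\ L_0n_q\le L'n_p .
\end{gather*}
In the Roumieu case this says that each of the ratios $n_q/n_p$ and $m_q/m_p$ is bounded when the other is bounded. In the Beurling case it says that each is small when the other is small. In both cases there is $B>1$ such that, for large $p,q$,
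$$
n_p\ge Bn_q\ \Longrightarrow\ m_p\ge2m_q,\qquad
m_p\ge Bm_q\ \Longrightarrow\ n_p\ge2n_q .
$$
The quotients $m_{p+1}/m_p$ and $n_{p+1}/n_p$ are bounded by \eqref{f2}. So we can cut the interval from $q$ to $p$ into blocks over which one of the sequences grows by a factor between $B$ and $CB$, and a shorter remainder. Over each block the other sequence at least doubles. This gives (C).
\end{proof}

From now on we may take $K_k=M_k^a$. Conditions (C) and (M.3)$''$ imply
\begin{equation}\label{nlow}
n_p\ge cp^{1/(1+s)} .
\end{equation}

\begin{lemma}\label{coef}
The $c_\alpha$ are smooth after a change on a null set. Write $P^k=\sum_{|\alpha|\le lk}c_{k,\alpha}\partial^\alpha$. There is a constant $L_1$ such that, for some (resp.\ every) $\vartheta>0$ and all large $p$,
\begin{equation}\label{cder}
|\partial^\gamma c_{k,\alpha}(x)|\le e^pp^{L_1k}(\vartheta m_p)^{|\gamma|}
\end{equation}
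whenever $1\le k\le p$, $|\gamma|\le2p$ and $|x|\le\sqrt{n_p}$.
\end{lemma}

\begin{proof}
By \eqref{match} and (M.2),
$$\|P^k\varphi\|_{h'}\le C^{k+1}M_k^a\|\varphi\|_h$$
for matched pairs. For $|\beta|\le lk$, Leibniz's rule, (M.2) and \eqref{f2} show that $\|x^\beta\varphi\|_{2Hh}$ and $\|\partial^\beta\varphi\|_{2Hh}$ are at most $(C_hk^{1+\tau})^{lk}\|\varphi\|_h$.

Let $T=\sum t_\alpha\partial^\alpha$ be a differential operator with symbol $\sigma=\sum t_\alpha\xi^\alpha$. The iterated commutator
$$
T_\beta=\sum_{\beta'\le\beta}\binom\beta{\beta'}(-x)^{\beta-\beta'}\,T\,x^{\beta'}
$$
has symbol $\partial_\xi^\beta\sigma$. Taylor's formula in $\xi$ therefore expresses multiplication by $t_\alpha$ as the finite sum
$$
t_\alpha=\frac1{\alpha!}\sum_\gamma\frac{(-1)^{|\gamma|}}{\gamma!}\,T_{\alpha+\gamma}\,\partial^\gamma .
$$
For $T=P$ this shows that $c_\alpha\SSS^*\subset\SSS^*$. The translates of $g$ have no common zero, so $c_\alpha$ is smooth. For $T=P^k$ it gives, for matched pairs and large $p$,
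$$
\|c_{k,\alpha}\varphi\|_{h'}\le p^{L_1k}\|\varphi\|_h,\qquad1\le k\le p .
$$
Here $L_1$ depends only on $a$, $l$ and $\tau$, since each factor $C^k$ is absorbed by $p^k$.

Now write
$$
c_{k,\alpha}(x)=\int\overline{g(x-y)}\,(c_{k,\alpha}g_{y,0})(x)\,dy .
$$
In the Roumieu case fix $h_0$ with $\|g\|_{h_0}<\infty$, and take $h$ much larger than $h_0$. In the Beurling case start from a small $h'$, and take $h_0$ much smaller than $h$ and $h'$. By \eqref{sup}, \eqref{shift} and \eqref{f1}--\eqref{f3}, for $|\gamma|\le2p$ we have
\begin{align*}
|\partial^\gamma(c_{k,\alpha}g_{y,0})(x)|&\le Cp^{L_1k}(C'h'm_p)^{|\gamma|}e^{N(2|y|/h)},\\
|\partial^\gamma g(x-y)|&\le C(C'h_0m_p)^{|\gamma|}e^{-2N(4|x-y|/h)},
\end{align*}
where $C'$ depends only on the sequence $\{M_p\}$. Since $N(2|y|/h)\le N(4|x|/h)+N(4|x-y|/h)$, differentiation under the integral gives
$$
|\partial^\gamma c_{k,\alpha}(x)|\le Cp^{L_1k}\big(C'(h'+h_0)m_p\big)^{|\gamma|}e^{N(4|x|/h)} .
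$$
By \eqref{f1} we have $N(n_p)=O(p)$, so $N(4\sqrt{n_p}/h)=o(p)$ by \eqref{f3}. This proves \eqref{cder}.
\end{proof}

The next lemma is the main step. It extracts a $p$-th root from \eqref{cder} in the complex domain, and so removes the factor $e^p$. The coefficients are not yet known to be analytic, so we work with Taylor polynomials. The choice of a radius of slow growth in the proof follows the idea of Wiman--Valiron theory.

\begin{lemma}\label{root}
Let $\delta=1/(2de^5)$ and let $\vartheta$ be as in Lemma \ref{coef}. There is $L_3$, independent of $\vartheta$, such that for all large $p$ and all $x_0\in\R^d$ with $|x_0|\le\sqrt{n_p}$, the Taylor polynomial $\tilde c_\alpha$ of degree $p$ of $c_\alpha$ at $x_0$ satisfies
$$
|\tilde c_\alpha(z)|\le p^{L_3}\qquad\text{for }z\in\mathbb C^d,\quad|z-x_0|_\infty\le\frac{\delta p}{2\vartheta m_p}.
$$
\end{lemma}

\begin{proof}
Put $R=\vartheta m_p$, $\varrho=\delta p/R$ and $\Xi=p^{\tau+5}$. A tilde denotes the Taylor polynomial of degree $p$ at $x_0$, and $\Delta(r)$ is the closed polydisc of radius $r$ about $x_0$. For $\xi\in\mathbb C^d$ with $|\xi|_\infty\le\Xi$ let
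$$
u_k=\sum_\alpha c_{k,\alpha}\xi^\alpha,\qquad\sigma=u_1,\qquad\sigma_\gamma=\partial_\xi^\gamma\sigma/\gamma! .
$$
Then $u_0=1$ and $u_{k+1}=\sum_{|\gamma|\le l}\sigma_\gamma\partial_x^\gamma u_k$. Let $L_2=L_1+l(\tau+5)+1$. By \eqref{cder}, for large $p$, $k\le p$ and $|\beta|\le2p$,
$$
|\partial^\beta u_k(x_0)|\le e^pp^{L_2k}R^{|\beta|},\qquad
|\partial^\beta\sigma_\gamma(x_0)|\le e^pp^{L_2}R^{|\beta|}.
$$
In particular
\begin{equation}\label{apr}
|\tilde u_k|\le e^{2p}p^{L_2k}\quad\text{on }\Delta(\varrho).
\end{equation}

Let $k<p$. The polynomials $\tilde\sigma_\gamma\partial^\gamma\tilde u_k$ and $(\sigma_\gamma\partial^\gamma u_k)^\sim$ agree at $x_0$ up to degree $p-l$. As power series in $w=z-x_0$, both are majorized coefficientwise by $e^{2p}p^{L_2(k+1)}R^l\exp(2R\sum w_i)$. On $\Delta(\varrho)$ we have $2R\sum|w_i|\le e^{-5}p$, and
$$\sum_{i>p-l}\frac{(e^{-5}p)^i}{i!}\le e^{-5(p-l)}e^p.$$
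Hence, for large $p$,
\begin{equation}\label{rec}
\tilde u_{k+1}=\tilde\sigma\tilde u_k+\sum_{\gamma\ne0}\tilde\sigma_\gamma\partial^\gamma\tilde u_k+E_k,
\qquad|E_k|\le e^{-p}p^{L_2(k+1)}\ \text{ on }\Delta(\varrho).
\end{equation}

Let $\Omega(r)$ be the maximum of $|\tilde\sigma(z,\xi)|$ for $z\in\Delta(r)$ and $|\xi|_\infty\le\Xi$. By Cauchy's estimates in $\xi$, it is enough to prove that $\Omega(\varrho/2)\le p^{L_2+1}$. Suppose this is false. Then $\Omega(\varrho)\le e^{2p}\Omega(\varrho/2)$ by \eqref{apr}. Divide $[\varrho/2,\varrho]$ into $2p^2$ intervals of length $\varepsilon=\varrho/(4p^2)$. For one of them, say $[r,r+\varepsilon]$, we have
$$\Omega(r+\varepsilon)\le e^{1/p}\Omega(r).$$
Put $\Omega=\Omega(r)>p^{L_2+1}$, and fix a point $(z_0,\xi)$ at which this maximum is attained.

Let $D_k$ be the closed polydisc of radius $\varepsilon(1-k/p)$ about $z_0$. On $D_0$ we have $|\tilde\sigma|\le e^{1/p}\Omega$ and, by Cauchy's estimates in $\xi$, also $|\tilde\sigma_\gamma|\le C\Omega\,\Xi^{-|\gamma|}$. By \eqref{f2}, $p/(\varepsilon\Xi)\le Cp^{-3}$. Cauchy's estimates in $z$ therefore give, for large $p$,
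$$
\sup_{D_{k+1}}\Big|\sum_{\gamma\ne0}\tilde\sigma_\gamma\partial^\gamma\tilde u_k\Big|
\le p^{-2}\,\Omega\sup_{D_k}|\tilde u_k| .
$$
By \eqref{rec}, the numbers $t_k=\Omega^{-k}\sup_{D_k}|\tilde u_k|$ satisfy $t_0=1$ and $t_{k+1}\le(1+2/p)t_k+e^{-p}$. So $t_k\le8$ for $k\le p$. At the centre $z_0$, where $|\tilde\sigma|=\Omega$, \eqref{rec} now gives
$$
\Omega^{-k-1}|\tilde u_{k+1}(z_0)|\ge\Omega^{-k}|\tilde u_k(z_0)|-8p^{-2}-e^{-p}.
$$
Thus $|\tilde u_p(z_0)|\ge\Omega^p/2>p^{(L_2+1)p}/2$. For large $p$ this contradicts \eqref{apr}. The lemma follows with $L_3=L_2+1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{char}]
Condition (C) was obtained in Lemma \ref{test}. Suppose that (L) fails. We must show that the $c_\alpha$ are polynomials and that (R) holds.

Apply Lemma \ref{root} with one fixed $\vartheta$ and with $z=x_0$. Together with \eqref{nlow} it gives an integer $J$ such that
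\begin{equation}\label{polyg}
|c_\alpha(x)|\le C(1+|x|)^J,\qquad x\in\R^d .
\end{equation}

Now take $x_0=0$ and any $\Lambda>0$. Since (L) fails, there are infinitely many $p$ with
$$
\rho:=\Lambda\log p\le\frac{\delta p}{2\vartheta m_p}.
$$
In the Beurling case we choose $\vartheta$ small to achieve this. For large $p$ of this kind, $\rho\le\sqrt{n_p}$ by \eqref{nlow}. Taylor's formula and \eqref{cder} give
\begin{equation}\label{rem}
|c_\alpha(x)-\tilde c_\alpha(x)|\le e^pp^{L_1}\frac{(d\delta p)^{p+1}}{(p+1)!}\le e^{-p},
\qquad x\in\R^d,\ |x|\le\rho .
\end{equation}

Let $\eta\in\R^d$ be a unit vector. Consider $\tilde c_\alpha(t\eta)/(t+i)^J$ on the half-disc $|t|\le\rho$, $\operatorname{Im}t\ge0$. It is bounded by $p^{L_3}$ on the semicircle, by Lemma \ref{root}. On the diameter it is bounded by a constant independent of $p$ and $\Lambda$, by \eqref{polyg} and \eqref{rem}. The harmonic measure of the semicircle at $t$ is at most $C|t|/\rho$. The two constants theorem, applied here and likewise in the lower half-disc, gives
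$$
|\tilde c_\alpha(t\eta)|\le C(1+|t|)^J\exp(CL_3|t|/\Lambda),\qquad|t|\le\rho/2,
$$
with $C$ independent of $p$ and $\Lambda$. Cauchy's estimate on $|t|=\Lambda$, with $p$ large, yields
$$
|(\eta\cdot\partial)^kc_\alpha(0)|\le C\,k!\,(1+\Lambda)^J\Lambda^{-k},\qquad k\ge0 .
$$
As $\Lambda$ and $\eta$ are arbitrary, all derivatives of $c_\alpha$ of order greater than $J$ vanish at $0$. So $\tilde c_\alpha$ does not depend on $p\ge J$, and \eqref{rem} shows that $c_\alpha$ equals this polynomial. This proves (iii).

Consequently $y\mapsto\sum c_\alpha(\cdot+y)\partial^\alpha g$ is a polynomial with values in $L^2$, and its norm is $F(y,0)$. Let $b$ be its degree. The argument used for $F(0,\xi)$ in Lemma \ref{test} gives $b\ge1$ and $\kappa_p\asymp n_p^b$. Since also $\kappa_p\asymp m_p^a$, condition (R) holds.
\end{proof}

\subsection{Regularity theorem}

We return to $P=(-\Delta)^a+V$ with an adapted potential. By Theorem \ref{char} and Lemma \ref{pot}, such an operator is available whenever any differential operator generates $\SSS^*$. Under (L) one can take $a=1$.

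\begin{theorem}\label{struct}
Let $T\in{\SSS^*}'$. For every (resp.\ some) $\omega>0$ there is $f\in\SR$, in particular a bounded continuous function, such that
$$
T=\sum_{k=0}^\infty\frac{\omega^{2ak}}{M_{2ak}}\big((-\Delta)^a+V\big)^kf\qquad\text{in }{\SSS^*}'.
$$
\end{theorem}

\begin{proof}
As in \cite{LPT}, we divide the coefficients of $T$ by
$$
\Phi_j=\sum_{k=0}^\infty\frac{(\omega r_j)^{2ak}}{M_{2ak}}<\infty .
$$
By (M.2) there is $H_2$ with $M_{2ak}\le C(H_2^kM_k)^{2a}$. Hence $\Phi_j\ge ce^{2M(\theta r_j)}$, where $\theta=\omega/H_2$. By Theorem \ref{exp}, for every (resp.\ some) $\omega$ we have $|\langle T,\psi_j\rangle|\le Ce^{M(\theta r_j)}$. So
$$
|\langle T,\psi_j\rangle|/\Phi_j\le Ce^{-M(\theta r_j)} .
$$
A potential adapted in the Beurling case is also adapted in the Roumieu case. Thus, by Theorem \ref{exp}, $f=\sum_j\Phi_j^{-1}\langle T,\psi_j\rangle\psi_j$ belongs to $\SR$.

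The difference between $T$ and the $k$-th partial sum has coefficients $\varepsilon_{k,j}\langle T,\psi_j\rangle$, where $0\le\varepsilon_{k,j}\le1$ and $\varepsilon_{k,j}\to0$ as $k\to\infty$. On a bounded subset $\mathcal B$ of $\SSS^*$ the estimate \eqref{seq} holds uniformly. In the Roumieu case this is because the sequence space is an inductive limit with compact linking maps. By \eqref{f3} and \eqref{sum},
$$
\sum_j|\langle T,\psi_j\rangle|\sup_{\varphi\in\mathcal B}|\langle\varphi,\psi_j\rangle|<\infty .
$$
By dominated convergence, the partial sums tend to $T$ uniformly on $\mathcal B$.
\end{proof}

\subsection{Kernel theorem}

Let $P$ and $P'$ be operators as above on $\R^d$ and $\R^{d'}$, with the same $a$. Primes will mark the objects belonging to $P'$. The existence and uniqueness of the kernel in the next theorem are covered by \cite{DNV}. What we add is the representation \eqref{ker}.

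\begin{theorem}[Kernel theorem]
For every continuous linear map $\mathcal K:\SSS^*(\R^{d'})\to{\SSS^*}'(\R^d)$ there is exactly one $U\in{\SSS^*}'(\R^{d+d'})$ such that $\langle\mathcal K\varphi',\varphi\rangle=\langle U,\varphi\otimes\varphi'\rangle$. For every (resp.\ some) $\omega>0$ there is $G\in\SR(\R^{d+d'})$ such that, in ${\SSS^*}'(\R^{d+d'})$,
\begin{equation}\label{ker}
U=\sum_{k,k'=0}^\infty\frac{\omega^{2a(k+k')}}{M_{2ak}M_{2ak'}}\,P_x^k\,(P'_y)^{k'}G(x,y).
\end{equation}
\end{theorem}

\begin{proof}
Let $\chi\in\SSS^*(\R^{d+d'})$. By the Cauchy--Schwarz inequality, the function $x\mapsto\int\chi(x,y)\psi_j'(y)\,dy$ has norm \eqref{norm} at most $\|\chi\|_h$. So by Theorem \ref{exp} the coefficients $\langle\chi,\psi_i\otimes\psi_j'\rangle$ are $O(e^{-M(\theta r_i)})$, uniformly in $j$, for some (resp.\ every) $\theta$. The same holds with the variables exchanged. Taking the geometric mean and using \eqref{f3}, we see that they are
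$$
O\big(e^{-M(\theta r_i)-M(\theta r_j')}\big)\quad\text{for some (resp.\ every) }\theta .
$$
Conversely, $\|\varphi\otimes\varphi'\|_h\le\|\varphi\|_h\|\varphi'\|_h$ by (M.1). So by \eqref{B} every double sequence with this decay gives an absolutely convergent series in $\SSS^*(\R^{d+d'})$. Hence the conclusions of Theorem \ref{exp} on expansions hold for the system $\psi_i\otimes\psi_j'$.

The form $\langle\mathcal K\varphi',\varphi\rangle$ is separately continuous. It is therefore jointly continuous on each product of Banach steps (resp.\ on the product of the two Fr\'echet spaces). By \eqref{B} and \eqref{f3}, the numbers $t_{ij}=\langle\mathcal K\psi_j',\psi_i\rangle$ satisfy
$$
|t_{ij}|\le Ce^{M(\theta r_i)+M(\theta r_j')}\quad\text{for every (resp.\ some) }\theta .
$$
Thus $U=\sum t_{ij}\psi_i\otimes\psi_j'$ is a kernel of $\mathcal K$. It is the only one, because its coefficients are prescribed. Put
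$$G=\sum_{i,j}\frac{t_{ij}}{\Phi_i\Phi_j'}\,\psi_i\otimes\psi_j'.$$
The proof of Theorem \ref{struct} now gives $G\in\SR$ and \eqref{ker}.
\end{proof}

\section{Remarks}\label{remarks}

\subsection{Examples}

\begin{itemize}
\item If $M_p=N_p$, then (R) holds with $a=b=1$. Up to the normalization of the oscillator, Theorem \ref{struct} is then the structural theorem of \cite{LPT}, in any dimension and with $f$ a test function of Roumieu type.

\item For $M_p=p!^\mu$ and $N_p=p!^\nu$ condition (C) always holds, (L) means $\mu\ge1$, and (R) means $\mu/\nu\in\mathbb Q$. So \emph{each of the nontrivial spaces $\SSS^\mu_\nu$ and $\Sigma^\mu_\nu$ is generated by a self-adjoint differential operator if and only if $\mu\ge1$ or $\mu/\nu$ is rational.}

\item For the same sequences $v(t)\asymp t^{\mu/\nu}$. The potential $(1+|x|^2)^{a\mu/\nu}$ satisfies (V.1) with $Y$ a small constant, and then (V.2) holds for $\mu\ge1$ (resp.\ $\mu>1$). By Theorem \ref{exp}, the operator
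$$
(-\Delta)^a+(1+|x|^2)^{a\mu/\nu}
$$
proposed in \cite{CGPR} generates $\SSS^\mu_\nu$ for $\mu\ge1$, and $\Sigma^\mu_\nu$ for $\mu>1$. The coefficient condition is $|\langle\varphi,\psi_j\rangle|\le C\exp(-\theta r_j^{1/\mu})$. The borderline space $\Sigma^1_\nu$ is covered by the entire potential of Lemma \ref{pot}.

\item Let $m_p\asymp p/(\log p)^t$ for $p\ge2$, with $t>0$, and let $N_p=p!^\nu$ with $\nu>0$. Then (C) holds and (R) fails. The Roumieu space is generated by a differential operator exactly when $t\le1$, and the Beurling space exactly when $t<1$. For $0<t\le1$ the test functions are entire, and yet the generating operator need not have polynomial coefficients.

\item Let $M_p=p!$ and $n_p\asymp\log(1+p)$. Then (L) holds but (C) fails, so no differential operator generates the space.
\end{itemize}

\subsection{About the conditions}

Condition (C) is automatic if $\liminf m_{Qp}/m_p>1$ and $\liminf n_{Qp}/n_p>1$ for some integer $Q$. Indeed, by \eqref{f2} both $m_p/m_q$ and $n_p/n_q$ then lie between constant multiples of two positive powers of $p/q$. This covers all sequences with $m_p\asymp p^\mu(\log p)^t$ and $n_p\asymp p^\nu(\log p)^{t'}$, where $\mu,\nu>0$. For them only the alternative between (L) and (R) matters.

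We did not assume that $\SSS^*$ is nontrivial. This follows from the existence of a generating operator. For recent results on nontriviality itself see \cite{Ney}.

Condition (M.2) is used throughout. For equal sequences, and with $M_{|\alpha|+|\beta|}$ in place of $M_{|\alpha|}M_{|\beta|}$ in \eqref{norm}, the expansions of \cite{L,VV} hold under the weaker condition $M_{p+1}\le AH^pM_p$. We do not treat that case.

The negative part of Theorem \ref{char} concerns generation as defined in the introduction, and it does not exclude bases of other kinds, such as those of \cite{DN}. It also differs from the local converses of the theorem of iterates (\cite{Met}, \cite{FS}). Those start from a given operator and conclude that it is elliptic. Here the conclusion restricts the space, and it applies to all self-adjoint differential operators at once.

\end{document}
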